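\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title[Computation of annular capacity by finite-dimensional Morse theory]%
	{Computation of annular capacity by finite-dimensional Morse theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{step}{Step}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ker}{\mathop{\mathrm{Ker}}\nolimits}

\begin{document}

\begin{abstract}
Kawasaki and Orita \cite{KO} proved that a compactly supported Hamiltonian on the product of an annulus
with $\T^{2n}$ has non-contractible periodic trajectories as soon as it is large enough on a Lagrangian torus.
Their result includes the sharp threshold, an action bound and a count of the trajectories,
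and it is obtained from filtered Floer homology.
We give a short proof of the whole statement which uses only generating functions
and the Morse inequality in finite dimensions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $R>0$, let $A_R=(-R,R)\times\R/\Z$ be the annulus with coordinates $(p_0,q_0)$,
and let $\T^{2n}=(\R/2\Z\times\R/\Z)^n$ have coordinates $(p_1,q_1,\ldots,p_n,q_n)$.
We give $A_R\times\T^{2n}$ the symplectic form $\sum_{i=0}^n dp_i\wedge dq_i$.
Each $u\in(-R,R)$ determines a Lagrangian torus
\[
	L_u\times\T^n=\{\,p_0=u,\ p_1=\cdots=p_n=0\,\},
\]
and each $\ell\in\Z$ determines the free homotopy class $\hat\alpha_\ell$ of the loop
$t\mapsto(0,\ell t;0,\ldots,0)$.
The action $\A_H$ is measured from this loop (see Subsection \ref{subsection:action}).
The purpose of this paper is to give an elementary proof of the following theorem of Kawasaki and Orita.

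\begin{theorem}[{\cite[Theorem 1.1]{KO}}]\label{theorem:main}
Let $R>0$, $u\in(-R,R)$ and $\ell\in\Z$.
Suppose that $H\colon[0,1]\times A_R\times\T^{2n}\to\R$ is smooth, has compact support and satisfies
\[
	c:=\inf_{[0,1]\times L_u\times\T^n}H\geq\max\{R\lvert\ell\rvert+u\ell,0\}.
\]
Then $H$ has a one-periodic trajectory $x$ in the class $\hat\alpha_\ell$ with $\A_H(x)\geq c-u\ell$.
If all such trajectories are non-degenerate, then there are at least
$2^{n+1}=\dim H_{\ast}(\T^{n+1};\Z/2\Z)$ of them.
\end{theorem}

The threshold for $c$ cannot be lowered.
This is expressed by the capacity introduced in \cite{Ka,KO},
a special case of the relative capacity of Biran, Polterovich and Salamon \cite{BPS}.
For $a\in[-\infty,\infty)$, let $C(\T^{2n},\T^n;R,u,\ell,a)$ be the infimum of the numbers $c>0$
with the following property:
every compactly supported Hamiltonian on $S^1\times A_R\times\T^{2n}$
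which is at least $c$ on $S^1\times L_u\times\T^n$
has a one-periodic trajectory in $\hat\alpha_\ell$ of action at least $a$.

\begin{theorem}[{\cite[Theorem 1.2]{KO}}]\label{theorem:capacity}
For all $R$, $u$, $\ell$ and $a$ as above,
\[
	C(\T^{2n},\T^n;R,u,\ell,a)=\max\{R\lvert\ell\rvert,a\}+u\ell.
\]
\end{theorem}

The proof in \cite{KO} follows the method of \cite{BPS}, which was also used by Weber \cite{We} and Ishiguro \cite{Is}.
It computes two limits of filtered Floer homology groups by means of Po\'zniak's Morse--Bott theorem,
and then determines the rank of a homomorphism between them.
We neither use nor compute these groups.
Instead, we close up the annulus to a torus and pass to a rotating frame,
so that the trajectories in question become contractible.
They are then critical points of a function of finitely many variables.
By the Hamilton--Jacobi equation, a lower bound for the Hamiltonian on the Lagrangian torus
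is also a lower bound for this function on an explicit submanifold, and a linking argument finishes the proof.
Apart from basic singular homology, the only result we quote is the Morse inequality (Theorem \ref{theorem:Morse}).

Several ingredients come from earlier work.
The passage to contractible trajectories on a torus is due to Kawasaki \cite{Ka}, who adapted an idea of Irie \cite{Ir}.
Combining it with Floer-theoretic spectral invariants, Kawasaki obtained the bound
\[
	C(\T^{2n},\T^n;R,0,\ell,-\infty)\leq 2R\lvert\ell\rvert.
\]
The factor $2$ arises when the spectral invariant of the rotated Hamiltonian is compared with that of $H$.
We avoid this loss by estimating the rotated Hamiltonian directly on the Lagrangian torus.
The finite-dimensional function is the discrete action of Chaperon \cite{Ch},
introduced to reprove the theorem of Conley and Zehnder \cite{CZ}; see \cite[Section 2]{Ma} for an exposition.
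The use of the Hamilton--Jacobi equation to bound generating functions is classical (cf.\ \cite{Vi}),
and so is homological linking (cf.\ \cite{Cha}).
Finally, the existence part of our intermediate result, Theorem \ref{theorem:torus},
is known through Floer theory, since a linear Lagrangian torus is heavy in the sense of Entov and Polterovich \cite{EP}.
Our contribution is to combine these ideas so that the sharp threshold, the action bound and the count
all follow from one elementary argument.

There are three further sections.
Section \ref{section:2} constructs the discrete action.
In Section \ref{section:3} we use it to count contractible trajectories of large action on a torus.
Section \ref{section:4} deduces Theorems \ref{theorem:main} and \ref{theorem:capacity}.


\section{Discrete action}\label{section:2}

Throughout Sections \ref{section:2} and \ref{section:3}, we fix $m\geq1$ and a lattice $\Gamma\subset\R^m$, and we put
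\[
	B=\R^m/\Gamma,\qquad \T^m=\R^m/\Z^m,\qquad \Lambda=\Gamma\times\Z^m.
\]
We also fix a smooth Hamiltonian $K\colon[0,1]\times B\times\T^m\to\R$.
We regard each $K_t=K(t,\cdot)$ as a $\Lambda$-periodic function of $(p,q)\in\R^m\times\R^m$.

\subsection{Action functional}\label{subsection:action}

Hamilton's equations are $\dot q=\partial_pK_t$ and $\dot p=-\partial_qK_t$.
A solution $x$ on $[0,1]$ is a \textit{one-periodic trajectory} if $x(0)=x(1)$.
It is \textit{non-degenerate} if $1$ is not an eigenvalue of the differential of the time-one map at $x(0)$.
It is contractible exactly when its lifts $(p(t),q(t))$ to $\R^{2m}$ are closed, and then its \textit{action}
\begin{equation}\label{eq:action}
	\A_K(x)=\int_0^1\bigl(K_t(x(t))-p(t)\cdot\dot q(t)\bigr)\,dt
\end{equation}
does not depend on the lift.
The same formula defines $\A_H(x)$ for a loop $x$ in $A_R\times\T^{2n}$ of class $\hat\alpha_\ell$,
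using any lift to $(-R,R)\times\R^{2n+1}$.
By Stokes' theorem, this is the action of \cite{KO} with reference loop $t\mapsto(0,\ell t;0,\ldots,0)$.

\subsection{Generating functions}

Let $\varphi^{s,t}\colon\R^{2m}\to\R^{2m}$ be the flow of $K$ from time $s$ to time $t$.
It commutes with translations by $\Lambda$.
By compactness, there is an integer $N\geq2$ such that $\lVert d\varphi^{s,t}-\id\rVert\leq1/2$ everywhere
whenever $0\leq t-s\leq1/N$.
We put $\varphi_j=\varphi^{(j-1)/N,\,j/N}$ for $j=1,\ldots,N$.

\begin{lemma}\label{lemma:gf}
For each $j$ there is a smooth $\Lambda$-periodic function $S_j(P,q)$ on $\R^{2m}$ with the following properties.
\begin{enumerate}
	\item[(i)] $\varphi_j(p,q)=(P,Q)$ if and only if
		\[
			Q-q=\partial_PS_j(P,q)\quad\text{and}\quad p-P=\partial_qS_j(P,q).
		\]
	\item[(ii)] In that case, $S_j(P,q)-P\cdot(Q-q)$ is the integral of the integrand of \eqref{eq:action}
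		over $[(j-1)/N,j/N]$, along the trajectory from $(p,q)$ to $(P,Q)$.
	\item[(iii)] If $v\in\R^m$ and $K\geq a$ on $\{p=v\}$ at all times, then $S_j(v,q)\geq a/N$ for all $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=(j-1)/N$.
For $s\leq t\leq j/N$ write $(P_t,Q_t)=\varphi^{s,t}(p,q)$, and set
\[
	W(t,p,q)=\int_s^t\bigl(K_r(P_r,Q_r)-P_r\cdot\dot Q_r\bigr)\,dr,\qquad S=W+P_t\cdot(Q_t-q).
\]
The function $S$ is $\Lambda$-periodic, because a translation by $(\gamma,\nu)\in\Lambda$
changes its two terms by $-\gamma\cdot(Q_t-q)$ and $\gamma\cdot(Q_t-q)$.
If we vary $(p,q)$, then Hamilton's equations show that the integrand of $W$
varies by $-\frac{d}{dr}(P_r\cdot\delta Q_r)$.
Also $\partial_tW=K_t(P_t,Q_t)-P_t\cdot\dot Q_t$.
Hence, regarding $(P,Q)=(P_t,Q_t)$ as a function of $(t,p,q)$, we have
$dW=p\cdot dq-P\cdot dQ+K_t(P,Q)\,dt$, and therefore
\begin{equation}\label{eq:dS}
	dS=(Q-q)\cdot dP+(p-P)\cdot dq+K_t(P,Q)\,dt.
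\end{equation}

For each $t$, the map $(p,q)\mapsto(P_t,q)$ commutes with $\Lambda$
and its differential is within $1/2$ of the identity, so it is a diffeomorphism of $\R^{2m}$.
Thus we may use $(t,P,q)$ as coordinates.
In these coordinates we define $S_j(P,q)=S(j/N,P,q)$.
Since $(P,q)$ determines the trajectory, (i) follows from \eqref{eq:dS}, and (ii) is the definition of $S$.
Finally $S(s,v,q)=0$, and \eqref{eq:dS} gives the Hamilton--Jacobi equation
\[
	\partial_tS(t,v,q)=K_t\bigl(v,Q(t,v,q)\bigr).
\]
Under the assumption of (iii) the right-hand side is at least $a$, and we integrate in $t$.
\end{proof}

\subsection{Broken trajectories}

Consider cyclic sequences $z=(z^j)_{j\in\Z/N\Z}$ of points $z^j=(p^j,q^j)\in\R^{2m}$.
The \textit{discrete action} is
\[
	F(z)=\sum_{j=1}^N\Bigl(S_j(p^j,q^{j-1})-p^j\cdot(q^j-q^{j-1})\Bigr).
\]
It is invariant under the diagonal action of $\Lambda$, so it is a function on $E=(\R^{2m})^N/\Lambda$.

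\begin{lemma}\label{lemma:crit}
The critical points of $F$ on $E$ are in bijection with the contractible one-periodic trajectories of $K$.
Under this bijection, critical values are actions,
and non-degenerate critical points correspond to non-degenerate trajectories.
\end{lemma}

\begin{proof}
The partial derivatives of $F$ are
\[
	\frac{\partial F}{\partial p^j}=\partial_PS_j(p^j,q^{j-1})+q^{j-1}-q^j,\qquad
	\frac{\partial F}{\partial q^{j-1}}=\partial_qS_j(p^j,q^{j-1})+p^j-p^{j-1}.
\]
Denote this pair by $\Phi_j(z^{j-1},z^j)$.
By Lemma \ref{lemma:gf} (i), the zero set of $\Phi_j$ is the graph of $\varphi_j$.
Thus $z$ is critical if and only if $z^j=\varphi_j(z^{j-1})$ for all $j$,
that is, the $z^j$ are the positions at the times $j/N$ of a closed trajectory in $\R^{2m}$.
By Lemma \ref{lemma:gf} (ii), $F(z)$ is then the action of this trajectory.

The map $\Phi_j$ is a submersion, as its derivative with respect to $(q^j,p^{j-1})$ is $-\id$.
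So along its zero set, $\Ker d\Phi_j$ is the graph of $d\varphi_j$.
Consequently the kernel of the Hessian of $F$ at a critical point $z$ consists of the cyclic sequences $(\zeta^j)$
with $\zeta^j=d\varphi_j(z^{j-1})\zeta^{j-1}$ for all $j$.
This space is isomorphic to $\Ker\bigl(d\varphi^{0,1}(z^0)-\id\bigr)$.
\end{proof}

\subsection{Morse inequality}

All homology groups have coefficients in $\Z/2\Z$, and $\dim H_{\ast}$ denotes the total dimension.

\begin{theorem}[\cite{Pa}; see also {\cite[Chapter I]{Cha}}]\label{theorem:Morse}
Let $f$ be a smooth function on a complete finite-dimensional Riemannian manifold $X$,
with $\lvert df\rvert\geq1$ outside a compact set.
Let $b$ be a regular value of $f$ such that all critical points in $\{f>b\}$ are non-degenerate.
Then the number of these critical points is at least $\dim H_{\ast}(X,\{f\leq b\})$.
\end{theorem}

The assumption on $df$ implies the Palais--Smale condition, so this is the usual Morse inequality
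for the pair $(\{f\leq b'\},\{f\leq b\})$, where $b'>b$ exceeds all critical values.
For such $b'$, the gradient flow deformation retracts $X$ onto $\{f\leq b'\}$.


\section{Computation}\label{section:3}

\subsection{Contractible trajectories of large action}

The following is the counterpart of Theorem \ref{theorem:main} on the torus $B\times\T^m$.

\begin{theorem}\label{theorem:torus}
Let $v\in B$ and $a\in\R$, and suppose that $K\geq a$ on $[0,1]\times\{v\}\times\T^m$.
Then $K$ has a contractible one-periodic trajectory of action at least $a$.
If all such trajectories are non-degenerate, then there are at least $2^m$ of them.
\end{theorem}

\subsection{Proof of Theorem \ref{theorem:torus}}

It suffices to prove the second assertion, because its hypothesis holds vacuously if the first one fails.
By Lemma \ref{lemma:crit}, we may therefore assume that all critical points of $F$ in $\{F\geq a\}$ are non-degenerate,
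and we must show that there are at least $2^m$ of them.

\begin{step}\label{step:1}
For $k=m(N-1)$ there are coordinates $(q,p,\xi,\eta)\in\T^m\times B\times\R^k\times\R^k$ on $E$ in which
\[
	F=G-\xi\cdot\eta,
\]
where $G$ and $dG$ are bounded. Moreover, $F\geq a$ wherever $(p,\xi)=(v,0)$.
\end{step}

Take $(p,q)=(p^0,q^0)$ and
\[
	\xi^j=p^j-p^0,\qquad \eta^j=q^j-q^{j-1}\qquad(j=1,\ldots,N-1).
\]
This is a linear change of variables, after which $\Lambda$ acts only on $(p,q)$.
Since $\sum_{j=1}^N(q^j-q^{j-1})=0$ and $p^N=p^0$, we have $\sum_{j=1}^Np^j\cdot(q^j-q^{j-1})=\xi\cdot\eta$.
The remaining part $G=\sum_{j=1}^NS_j(p^j,q^{j-1})$ and its differential are bounded, because the $S_j$ are periodic.
If $(p,\xi)=(v,0)$, then $\xi\cdot\eta=0$ and all the $p^j$ represent $v$,
so $F=G\geq a$ by Lemma \ref{lemma:gf} (iii).

\begin{step}\label{step:2}
There is $b<a$ such that $F$ has at least $\dim H_{\ast}(E,\{F\leq b\})$ critical points in $\{F\geq a\}$.
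\end{step}

Give $E$ the flat product metric.
By Step \ref{step:1}, $\lvert dF\rvert\geq\lvert(\xi,\eta)\rvert-\sup\lvert dG\rvert$,
which is at least $1$ outside a compact set.
In particular the critical set is compact.
The critical points in $\{F\geq a\}$ are non-degenerate, hence isolated,
so the other critical points form a compact set on which $F<a$.
Choose $b<a$ greater than all values of $F$ on that set, and apply Theorem \ref{theorem:Morse}.

\begin{step}\label{step:3}
For every $b<a$ we have $\dim H_{\ast}(E,\{F\leq b\})\geq2^m$.
\end{step}

Choose $\rho>0$ with $\sup G-\rho^2\leq b$, and put
\[
	Y=B\times\R^k,\qquad y=(v,0)\in Y,\qquad D=B\times\{\,\lvert\xi\rvert\leq\rho\,\}\subset Y.
\]
Define $\iota(q,p,\xi)=(q,p,\xi,\xi)$ and $\pi(q,p,\xi,\eta)=(q,p,\xi)$.
By Step \ref{step:1}, these are maps of pairs
\[
	\T^m\times(D,\partial D)\xrightarrow{\ \iota\ }(E,\{F\leq b\})\xrightarrow{\ \pi\ }\T^m\times(Y,Y\setminus\{y\}).
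\]
Indeed, $F\circ\iota\leq\sup G-\rho^2\leq b$ on $\T^m\times\partial D$, and $F\geq a>b$ wherever $(p,\xi)=y$.
The composition $\pi\circ\iota$ is the product of the identity of $\T^m$
with the inclusion $(D,\partial D)\to(Y,Y\setminus\{y\})$.
This inclusion sends the fundamental class of $(D,\partial D)$
to the generator of $H_{\ast}(Y,Y\setminus\{y\})\cong\Z/2\Z$.
By the K\"unneth formula, $\pi_{\ast}\circ\iota_{\ast}$ is therefore a surjection onto a space of dimension
$\dim H_{\ast}(\T^m)=2^m$.
Hence $\pi_{\ast}$ is surjective too, which proves Step \ref{step:3}.

Theorem \ref{theorem:torus} follows from Steps \ref{step:2} and \ref{step:3}.\qed


\section{Annular capacity}\label{section:4}

\subsection{Proof of Theorem \ref{theorem:main}}

Put $a=c-u\ell$, so that $a\geq R\lvert\ell\rvert$.
If $a=0$, then $\ell=0$, and the points near the ends of the annulus give infinitely many constant trajectories of action $0$.
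So we assume that $a>0$.

Let $m=n+1$ and $\Gamma=2R\Z\times(2\Z)^n$.
We regard $A_R\times\T^{2n}$ as the complement of $\{p_0=R\}$ in $B\times\T^m$, and extend $H$ by zero.
Choose $R'\in(\lvert u\rvert,R)$ such that $H$ is supported in $[0,1]\times U$, where $U=\{\lvert p_0\rvert<R'\}$.
Let $\chi\colon(-R,R)\to[0,1]$ be a smooth compactly supported function equal to $1$ on $[-R',R']$.
Then $g(r)=-\ell r\chi(r)$ extends by zero to a smooth function on $\R/2R\Z$.
We have $g<a$ everywhere: if $\ell\neq0$ then $g<R\lvert\ell\rvert\leq a$, and if $\ell=0$ then $g=0<a$.
Let $\theta_t$ be the translation $q_0\mapsto q_0+\ell t$, and define
\[
	K_t=H_t\circ\theta_t+g(p_0).
\]
For $v=(u,0,\ldots,0)$ we have $K\geq c-u\ell=a$ on $[0,1]\times\{v\}\times\T^m$,
so Theorem \ref{theorem:torus} applies to $K$.

On a neighborhood of the complement of $U$ we have $K=g(p_0)$.
Hence this complement is invariant under the flow of $K$, and so is $U$.
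Outside $U$ the flow only translates $q_0$ at the constant speed $g'(p_0)$.
A contractible one-periodic trajectory there is thus constant, and its action is $g(p_0)<a$.
It follows that all trajectories given by Theorem \ref{theorem:torus} lie in $U$.

On $U$ we have $K_t=H_t\circ\theta_t-\ell p_0$.
By Hamilton's equations, a path $w$ in $U$ is a trajectory of $K$
if and only if $x(t)=\theta_t(w(t))$ is a trajectory of $H$.
Since $\theta_0=\theta_1=\id$, the time-one maps of $K$ and $H$ agree on $U$.
So $w\mapsto x$ is an injection from the contractible one-periodic trajectories of $K$ in $U$
to the one-periodic trajectories of $H$ in $\hat\alpha_\ell$, and $w$ is non-degenerate exactly when $x$ is.
It also preserves the action: if $(p,q)$ is a lift of $w$, then
\[
	\A_H(x)=\int_0^1\bigl(H_t(\theta_t(w))-\ell p_0-p\cdot\dot q\bigr)\,dt=\A_K(w).
\]
Both assertions of Theorem \ref{theorem:main} now follow from Theorem \ref{theorem:torus}.\qed

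\subsection{Proof of Theorem \ref{theorem:capacity}}

Put $\mu=\max\{R\lvert\ell\rvert,a\}+u\ell$, and note that $\mu\geq0$.
By Theorem \ref{theorem:main}, every $c>\mu$ has the property which defines the capacity.
It remains to show that no $c\in(0,\mu)$ has it.
As in \cite{KO}, we use Hamiltonians $H=f(p_0)$, where $f$ has compact support in $(-R,R)$ and $f(u)=c$.
Their one-periodic trajectories in $\hat\alpha_\ell$ lie on the levels $p_0=r$ with $f'(r)=\ell$,
and have action $f(r)-\ell r$.

Suppose first that $c-u\ell<R\lvert\ell\rvert$, which forces $\ell\neq0$.
If $\ell>0$, then $c<\ell(R+u)$, so we can choose $f$ with $f'<\ell$ everywhere.
If $\ell<0$, then $c<\lvert\ell\rvert(R-u)$, so we can choose $f$ with $f'>\ell$ everywhere.
In both cases $H$ has no one-periodic trajectory in $\hat\alpha_\ell$.

Otherwise $R\lvert\ell\rvert\leq c-u\ell<a$.
Take $f(r)=\beta(r)\bigl(c+\ell(r-u)\bigr)$,
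where $\beta\colon(-R,R)\to[0,1]$ is smooth with compact support and $\beta(u)=1$.
Then
\[
	f(r)-\ell r=\beta(r)(c-u\ell)+\bigl(1-\beta(r)\bigr)(-\ell r)\leq c-u\ell<a
\]
for all $r$, so $H$ has no one-periodic trajectory in $\hat\alpha_\ell$ of action at least $a$.\qed


\end{document}
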